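\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Jet}{\mathfrak{J}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Leb}{\mathrm{Leb}}
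\allowdisplaybreaks

\begin{document}

\title[Lagrangian chaos via an exact coupling]{Lagrangian chaos for stochastic primitive equations via an exact coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti proved that the Lagrangian flow of the 3D primitive equations with nondegenerate additive noise expands at a deterministic positive exponential rate, for every initial velocity, position and direction. We give a short, self-contained proof. Its core is a Girsanov coupling under which two copies of the velocity, the particle and its Jacobian matrix meet exactly at time one. It follows that the transition probabilities of this triple are mutually equivalent. This one fact replaces the Malliavin calculus, the H\"ormander condition, the strong Feller property and the approximate controllability results of the original proof.
\end{abstract}

\maketitle
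\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns particles carried by a fluid that fills the layer $\Dom=\T^2\times(0,1)$ and obeys the stochastic primitive equations (PEs)
\begin{equation}\label{eq:PE}
\left\{
\begin{aligned}
&\partial_t v_t+(u_t\cdot\nabla)v_t=-\nabla_\h p_t+\Delta v_t+Q\dot W_t,\\
&\partial_z p_t=0,\qquad \nabla\cdot u_t=0,\qquad v_0=v .
\end{aligned}
\right.
\end{equation}
The velocity is $u_t=(v_t,w_t)$. Its horizontal part $v_t$ is periodic in all three variables, and its vertical part $w_t$ vanishes at $z=0$ and $z=1$. The particles follow the Lagrangian flow
\begin{equation}\label{eq:flow}
\frac{\dd}{\dd t}\phi^t(\x)=u_t(\phi^t(\x)),\qquad \phi^0(\x)=\x\in\Dom .
\end{equation}
Our purpose is to give a simple proof of the main theorem of Agresti \cite{A}.

\begin{theorem}[Lagrangian chaos -- Informal statement]\label{t:intro}
If the noise is regular enough and nondegenerate, there is a deterministic $\lambda_+\in(0,\infty)$ such that, for every regular initial velocity, every $\x\in\Dom$ and every $\xi\neq0$,
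\[
\lim_{t\to\infty}\frac1t\log|\nabla\phi^t(\x)|
=\lim_{t\to\infty}\frac1t\log|\nabla\phi^t(\x)\xi|=\lambda_+\quad\text{a.s.}
\]
\end{theorem}

The precise version is Theorem \ref{t:main}. It contains \cite[Theorems 3.5 and 3.6]{A}.

\subsection{Background and contribution}
Lagrangian chaos for the stochastic 2D Navier--Stokes equations was established by Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS}, and extended to degenerate noise in \cite{CZ,CR,NZZ}. The proof for the PEs in \cite{A} follows the scheme of \cite{BBPS} and has the following ingredients.
\begin{enumerate}[(1)]
\item Integrability of $\nabla u$ under the invariant measure.
\item The strong Feller property of the projective process. This is proved by Malliavin calculus for a truncated and augmented system, with a H\"ormander condition that degenerates at $\partial\Dom$.
\item Ergodicity of the Lagrangian and projective processes.
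\item Approximate controllability of the projective and Jacobian processes.
\item The refined Furstenberg criterion of \cite{BBPS}, and the multiplicative ergodic theorems of Oseledets and Kifer.
\end{enumerate}

We replace (2)--(4) by a single statement, Proposition \ref{p:equiv}: \emph{the transition probabilities of the Jacobian process $(v_t,\phi^t(\x),\nabla\phi^t(\x)G)$, where $G\in\SL_3(\R)$, are mutually equivalent.} To prove it, we shift the noise so that a second copy of the process meets the first at time one. Three observations make this elementary.
\begin{itemize}
\item We prescribe the path of the second particle, and its Jacobian, in the Lagrangian coordinates of the first fluid. This imposes finitely many linear constraints on the difference of the velocities, and the constraints are $C^1$ in time although the velocities are not.
\item The constraints can be met by adding an explicit localised curl.
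\item The difference of the velocities is smooth enough to lie in the range of $Q$. We may therefore add a superlinear damping to its equation and charge it to the noise. This rules out blow-up, however far apart the copies start.
\end{itemize}
In place of (5) we then need only the Furstenberg--Kesten theorem and a short lemma on shears. For (1) we keep the key idea of \cite[Section 4]{A}, which is to control $\partial_zv$ through a mixed-norm bound on the nonlinearity. We implement it with Young's inequality and the scalar heat equation on $\T^2$, instead of maximal regularity in anisotropic spaces.

The general tools are known. Exact coupling by change of measure is the method of Arnaudon, Thalmaier and Wang \cite{ATW}, which Guillin and Wang \cite{GW} adapted to kinetic equations. For shifts of the noise in SPDEs see \cite{EMS,Fe,HM}, and for the exact steering of a fluid particle see \cite{JNPS}. Deriving exponential growth from averaged operators on $L^2(\R^3)$ goes back to Furstenberg \cite{Fu} and, for Markovian products, to Virtser \cite{V}; see also Goldsheid \cite{Go}. Our contribution is the coupling of Section \ref{s:coupling} and the resulting short route to the theorem. We use no result of \cite{A} or \cite{BBPS}, and we prove everything that we need about the PEs.

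\subsection{Scope and future challenges}
We do not reprove the other results of \cite{A}, such as the uniqueness and regularity of invariant measures for rougher noise. Like \cite{A}, we need every Fourier mode to be forced. For finite-rank noise and $v$ even in $z$, Lin, Liu and Lu \cite{LLL} recently proved exponential mixing of the velocity. Our coupling does not apply to such noise.

\subsection{Overview}
\begin{itemize}
\item Section \ref{s:prelim} fixes the setting.
\item Section \ref{s:main} states the theorem and derives it from two propositions.
\item Section \ref{s:integrability} proves the first proposition, on integrability.
\item Section \ref{s:coupling} proves the second, by constructing the coupling.
\item Appendix \ref{app} contains the classical a priori estimates for the PEs.
\end{itemize}

\subsubsection*{Notation}
We write $\T=\R/\Z$ and $\x=(x_\h,z)$, and identify $\Dom$ with $\T^3\setminus\{z=0\}$. The subscript $\h$ refers to the horizontal variables. Matrices carry the operator norm, and $(\nabla u)_{ij}=\partial_ju_i$. The norm of $H^\rho=H^\rho(\T^3)$ is given by $\|f\|_\rho^2=|\hat f(0)|^2+\sum_{\kk\ne0}|2\pi\kk|^{2\rho}|\hat f(\kk)|^2$. We abbreviate $L^p(\T^2;L^q(\T))$ to $L^p_\h L^q_z$.

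\section{Preliminaries and set-up}\label{s:prelim}

\subsection{Reformulation and function spaces}
Let $\Hs^\rho$ be the space of mean-zero $f\in H^\rho(\T^3;\R^2)$ with $\int_0^1\nabla_\h\cdot f\,\dd z=0$. For such $f$ set
\[
w(f)=-\int_0^z\nabla_\h\cdot f\,\dd z'
=-\sum_{k_z\neq0}\frac{k_\h\cdot\hat f(\kk)}{k_z}\big(e^{2\pi i\kk\cdot\x}-e^{2\pi ik_\h\cdot x_\h}\big),
\qquad Uf=(f,w(f)).
\]
The field $Uf$ is divergence free on $\T^3$ and tangent to $\{z=0\}$. The Cauchy--Schwarz inequality in $k_z$ gives
\begin{equation}\label{eq:U}
\|Uf\|_{\rho-1}\lesssim\|f\|_\rho\qquad(\rho\ge1).
\end{equation}
Let $\q f=\nabla_\h\Delta_\h^{-1}\nabla_\h\cdot\int_0^1f\,\dd z$. This operator is bounded on every $H^\rho$ and, by the boundedness of the Riesz transforms, on $L^p$ for $1<p<\infty$. Put $b(f,g)=(\Id-\q)[(Uf\cdot\nabla)g]$. Since $H^{\rho-1}$ is an algebra for $\rho>\frac52$,
\begin{equation}\label{eq:b}
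\|b(f,g)\|_{\rho-1}\lesssim\|f\|_\rho\|g\|_\rho\qquad(\rho>\tfrac52).
\end{equation}
After eliminating the pressure, \eqref{eq:PE} says that $u_t=Uv_t$ and
\begin{equation}\label{eq:mild}
v_t=e^{t\Delta}v-\int_0^te^{(t-r)\Delta}b(v_r,v_r)\,\dd r+\Gamma_t,
\end{equation}
where $\Gamma_t=\int_0^te^{(t-r)\Delta}Q\,\dd W_r$.

\subsection{Probabilistic set-up and solutions}
Let $W$ be a cylindrical Brownian motion on $\Hs^0$.

\begin{assumption}\label{ass}
For some $\alpha>6$, the operator $Q$ is an isomorphism from $\Hs^0$ onto $\Hs^\alpha$.
\end{assumption}

This is in force throughout. It covers \cite[Assumption 2.2]{A}, where $Q$ is diagonal in a Fourier basis with entries comparable to $|\kk|^{-\alpha}$ and $\alpha>6$. We fix $s$ with
\begin{equation}\label{eq:s}
\max\{\tfrac{11}2,\alpha-1\}<s<\alpha-\tfrac12 .
\end{equation}
For $0<\delta<\alpha-\frac12-s$ we have
\[
\E\|\Gamma_t-\Gamma_r\|_s^2\lesssim\sum_{\kk\neq0}|\kk|^{2s-2\alpha}\min\{|t-r|,|\kk|^{-2}\}\lesssim|t-r|^\delta .
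\]
As $\Gamma$ is Gaussian, Kolmogorov's criterion shows that its paths are continuous in $\Hs^s$.

We shall use twice the standard local theory of semilinear heat equations, see \cite[Chapter 3]{He}. Let $F:[0,T]\times\Hs^\rho\to\Hs^{\rho-1}$ be continuous, and Lipschitz in its second argument on bounded sets, uniformly in time. Then $\partial_ty=\Delta y+F(t,y)$ has, for each $y_0\in\Hs^\rho$, a unique maximal mild solution that is continuous in $\Hs^\rho$. It exists on all of $[0,T]$ unless $\|y_t\|_\rho$ is unbounded. On compact intervals of existence it depends continuously on $y_0$, lies in $C^1_t\Hs^{\rho-2}\cap L^2_t\Hs^{\rho+1}$, and satisfies the energy identity in $\Hs^\rho$. Being constructed by Picard iteration, it depends measurably on parameters, and it is adapted if $F$ is.

\begin{proposition}[Pathwise well-posedness]\label{p:wp}
Let $v\in\Hs^4$, and let $\Gamma$ be any path in $C([0,\infty);\Hs^s)$ with $\Gamma_0=0$. Then \eqref{eq:mild} has a unique solution in $C([0,\infty);\Hs^4)$. It is continuous in $\Hs^s$ for $t>0$, and for $t\ge0$ if $v\in\Hs^s$. Moreover, for each $R$ there is $C(R)<\infty$ such that
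\begin{equation}\label{eq:smoothing}
\|v\|_1\le R\quad\text{and}\quad\sup_{t\le1}\|\Gamma_t\|_s\le R
\qquad\Longrightarrow\qquad\|v_1\|_s\le C(R).
\end{equation}
\end{proposition}

This is a form of the theorem of Cao and Titi \cite{CT}; a proof for the present boundary conditions is in Appendix \ref{app}. The solutions considered in \cite{A} are continuous in $\Hs^\sigma$ for some $\sigma>\frac92$, so by uniqueness they coincide with ours.

It follows that $(v_t)_t$ is a Feller Markov process on $\Hs^4$. By \eqref{eq:U}, $u_t$ is continuous in time with values in $H^3\subset C^1$. Hence $\phi^t$ is a volume-preserving $C^1$ diffeomorphism of $\Dom$.

\section{Statement of the main result and strategy}\label{s:main}

\subsection{Lagrangian chaos for stochastic PEs}

\begin{theorem}[Positive top Lyapunov exponent]\label{t:main}
Under Assumption \ref{ass} there is a deterministic $\lambda_+\in(0,\infty)$ such that, for all $v\in\Hs^4$, $\x\in\Dom$ and $\xi\in\R^3\setminus\{0\}$,
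\begin{equation}\label{eq:main}
\lim_{t\to\infty}\frac1t\log|\nabla\phi^t(\x)|
=\lim_{t\to\infty}\frac1t\log|\nabla\phi^t(\x)\xi|=\lambda_+\quad\text{a.s.}
\end{equation}
The same holds for $(\nabla\phi^t(\x))^{-\top}$, with a deterministic constant $\overline\lambda_+\in(0,\infty)$.
\end{theorem}

\subsection{Outline and proof of Theorem \ref{t:main}}
Let $\ZZ^\rho=\Hs^\rho\times\Dom\times\SL_3(\R)$. The \emph{Jacobian process} started at $Z=(v,\x,G)\in\ZZ^4$ is the Markov process
\[
Z_t=(v_t,\x_t,A_t)=(v_t,\phi^t(\x),\nabla\phi^t(\x)G).
\]
Its last two components are determined by
\begin{equation}\label{eq:xA}
\dot\x_t=u_t(\x_t),\qquad \dot A_t=\nabla u_t(\x_t)A_t .
\end{equation}
We denote the law of $Z_1$ by $P(Z,\cdot)$. By Proposition \ref{p:wp} it is carried by $\ZZ^s$. The theorem rests on the next two results, proved in Sections \ref{s:integrability} and \ref{s:coupling}.

\begin{proposition}[Integrability]\label{p:int}
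The process $(v_t)_t$ has an invariant probability measure $\mu$ with $\mu(\Hs^s)=1$ and $\int\|\nabla Uv\|_{L^1(\Dom)}\,\dd\mu(v)<\infty$.
\end{proposition}

\begin{proposition}[Equivalence of transition probabilities]\label{p:equiv}
For all $Z,Z'\in\ZZ^s$, the measures $P(Z,\cdot)$ and $P(Z',\cdot)$ have the same null sets.
\end{proposition}

Positivity will come from an elementary case of a lemma of Furstenberg \cite{Fu}. For $M\in\SL_3(\R)$ let $T_Mf=f\circ M$. This is an isometry of the real space $L^2(\R^3)$, and $T_{MG}=T_GT_M$. For a probability measure $\kappa$ on $\SL_3(\R)$ put $T_\kappa f=\int T_Mf\,\dd\kappa(M)$.

\begin{lemma}\label{l:gap}
Suppose that, for every $G\in\SL_3(\Z)$, the image of $\kappa$ under $M\mapsto MG$ is absolutely continuous with respect to $\kappa$. Then $\|T_\kappa\|<1$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $f_n$ such that $g_n=T_\kappa f_n$ satisfies
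\[
\sum_n\int\|T_Mf_n-g_n\|^2\,\dd\kappa(M)=\sum_n(1-\|g_n\|^2)<\infty .
\]
So $\|T_Mf_n-g_n\|\to0$ for $\kappa$-a.e.\ $M$. By the hypothesis, we can choose one $M$ such that this convergence holds at $MG$ for all $G$ in the countable group $\SL_3(\Z)$. Then
\[
\|T_Gg_n-g_n\|\le\|g_n-T_Mf_n\|+\|T_{MG}f_n-g_n\|\to0\qquad(G\in\SL_3(\Z)).
\]
The cone $C=\{|\xi_1|<|\xi_2|\}$ has pairwise disjoint images under the shears $G_j\xi=(\xi_1+2j\xi_2,\xi_2,\xi_3)$. For each $j$ we have $\int_{G_jC}g_n^2=\int_C(T_{G_j}g_n)^2=\int_Cg_n^2+o(1)$. Summing over $1\le j\le N$ gives $\limsup_n\int_Cg_n^2\le1/N$, so $\int_Cg_n^2\to0$. The same is true for the cone $\{|\xi_2|<|\xi_1|\}$. This contradicts $\|g_n\|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In Steps 1--3 we take $A_0=\Id$, and we let $(v_0,\x_0)$ have law $\mu\otimes\Leb$ and be independent of $W$. Since $\phi^t$ preserves volume, $X_t=(v_t,\x_t)$ has law $\mu\otimes\Leb$ for all $t$. Put $M_n=A_nA_{n-1}^{-1}$, so that $A_n=M_n\cdots M_1$.

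\smallskip
\emph{Step 1: Existence of the exponent.}
The sequence $(X_n,M_n)_{n\ge1}$ is a stationary Markov chain on $\ZZ^s$ with kernel $K((X,M),\cdot)=P((X,\Id),\cdot)$. Let $\pi$ be its marginal law. By Proposition \ref{p:equiv}, every measure $K((X,M),\cdot)$ is equivalent to $\pi$. If $K\mathbf 1_E=\mathbf 1_E$ holds $\pi$-a.e.\ and $\pi(E)>0$, then $K\mathbf 1_E>0$ everywhere, whence $\pi(E)=1$. So the chain is ergodic.

The variables $I_n=\int_n^{n+1}|\nabla u_t(\x_t)|\,\dd t$ are identically distributed, and integrable by Proposition \ref{p:int}. Hence $I_n/n\to0$ a.s. By \eqref{eq:xA},
\begin{equation}\label{eq:gronwall}
\big|\log|A_t\xi|-\log|A_n\xi|\big|\le I_n\qquad(n\le t\le n+1,\ \xi\ne0).
\end{equation}
In particular $0\le\log|M_1|\le I_0$. The Furstenberg--Kesten theorem \cite{FK}, valid for every stationary ergodic sequence of matrices with $\E\log^+|M_1|<\infty$, now gives
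\[
\frac1n\log|A_n|\to\lambda_+:=\lim_{n\to\infty}\frac1n\E\log|A_n|<\infty\quad\text{a.s.}
\]

\emph{Step 2: Positivity.}
Let $\kappa_n$ be the conditional law of $M_n$ given $(X_{n-1},X_n)$, and fix $G\in\SL_3(\Z)$. Given $X_0$, the pairs $(X_1,M_1G)$ and $(X_1,M_1)$ have the equivalent laws $P((X_0,G),\cdot)$ and $P((X_0,\Id),\cdot)$. Conditioning also on $X_1$, we find that $\kappa_1$ is a.s.\ equivalent to its image under $M\mapsto MG$. By Lemma \ref{l:gap}, $\|T_{\kappa_1}\|<1$ a.s.

Let $f$ be the indicator function of the unit ball, normalised in $L^2(\R^3)$. A matrix $A\in\SL_3(\R)$ maps the ball of radius $|A|^{-1}\le1$ into the unit ball, so $\langle T_Af,f\rangle\ge|A|^{-3}$. Since $K((X,M),\cdot)$ does not depend on $M$, the matrices $M_1,\dots,M_n$ are independent given $X_0,\dots,X_n$, with laws $\kappa_1,\dots,\kappa_n$. Therefore
\[
\E\big[|A_n|^{-3}\,\big|\,X_0,\dots,X_n\big]
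\le\langle T_{\kappa_1}\cdots T_{\kappa_n}f,f\rangle\le\prod_{j=1}^n\|T_{\kappa_j}\| .
\]
Jensen's inequality and stationarity yield $-3\,\E\log|A_n|\le n\,\E\log\|T_{\kappa_1}\|$. Thus
\[
\lambda_+\ge-\tfrac13\,\E\log\|T_{\kappa_1}\|>0 .
\]

\emph{Step 3: One good initial state.}
Let $\xi$ be uniform on the unit sphere and independent of everything else. For each matrix $A$ there is a unit vector $e$ with $|A\xi|\ge|A|\,|\xi\cdot e|$, and $\xi\cdot e$ is uniform on $[-1,1]$. Hence $\P(|A_n\xi|<n^{-2}|A_n|)\le n^{-2}$. The Borel--Cantelli lemma, Step 1 and \eqref{eq:gronwall} give $t^{-1}\log|A_t\xi|\to\lambda_+$ a.s. By Fubini's theorem, this convergence holds a.s.\ for some deterministic choice $(v^\circ,\x^\circ,\xi^\circ)$ of $(v_0,\x_0,\xi)$ with $v^\circ\in\Hs^s$.

\smallskip
\emph{Step 4: All initial states.}
For the Jacobian process started at $Z\in\ZZ^4$, let
\[
\Psi(Z)=\P\big(t^{-1}\log|A_te_1|\to\lambda_+\big),\qquad e_1=(1,0,0).
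\]
The Markov property gives $\Psi(Z)=\int\Psi(Z')\,P(Z,\dd Z')$. Every nonzero vector has the form $Ge_1$ with $G\in\SL_3(\R)$, so Step 3 provides $Z^\circ\in\ZZ^s$ with $\Psi(Z^\circ)=1$. Thus $\Psi=1$ almost everywhere for $P(Z^\circ,\cdot)$, and by Proposition \ref{p:equiv} also for every $P(Z,\cdot)$ with $Z\in\ZZ^s$. Hence $\Psi=1$ on $\ZZ^s$. Since $P(Z,\ZZ^s)=1$ for all $Z\in\ZZ^4$, we get $\Psi=1$ on $\ZZ^4$. This is the second limit in \eqref{eq:main}. The first follows by applying it to the three basis vectors.

Finally, $M\mapsto M^{-\top}$ is an automorphism of $\SL_3(\R)$ that preserves $\SL_3(\Z)$. Also, \eqref{eq:gronwall} holds for $A_t^{-\top}$, because $\frac{\dd}{\dd t}A_t^{-\top}=-\nabla u_t(\x_t)^\top A_t^{-\top}$. So the four steps apply equally to $A_n^{-\top}=M_n^{-\top}\cdots M_1^{-\top}$, which proves the last assertion.
\end{proof}

\section{Existence and integrability of an invariant measure}\label{s:integrability}
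This section proves Proposition \ref{p:int}. Invariant measures for the stochastic PEs were constructed in \cite{GKVZ}; in our setting their existence follows quickly from \eqref{eq:smoothing}. The delicate point is that $\nabla_\h w$ contains second derivatives of $v$. The next lemma bounds them by the energy
\[
\En=\sup_{t\le1}\|v_t\|_0^2+\int_0^1\|v_t\|_1^2\,\dd t .
\]

\begin{lemma}\label{l:L1}
The solutions of Proposition \ref{p:wp} satisfy
\[
\int_0^1\|\nabla u_t\|_{L^1(\Dom)}\,\dd t\lesssim1+\En+\|v\|_1+\int_0^1\|\Gamma_t\|_2\,\dd t .
\]
\end{lemma}

\begin{proof}
Write $Jf=\int_0^zf\,\dd z'$. The only entries of $\nabla u$ not controlled pointwise by $|\nabla v|$ are those of $\nabla_\h w=-\nabla_\h\nabla_\h\cdot Jv$. Split $v_t=e^{t\Delta}v+\Gamma_t-\psi_t$, where
\[
(\partial_t-\Delta)\psi=N-\q N,\quad\psi_0=0,\qquad
N=(u\cdot\nabla)v=\nabla_\h\cdot(v\otimes v)+\partial_z(wv).
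\]
Since $\|e^{t\Delta}v\|_2\lesssim t^{-1/2}\|v\|_1$, it suffices to prove $\|\nabla_\h^2J\psi\|_{L^p}\lesssim\En$ for $p=\frac98$. Here and below, $L^p$ without a subscript refers to $(0,1)\times\Dom$.

For each fixed $z$, the function $J\psi$ solves a heat equation on $\T^2$:
\begin{equation}\label{eq:2D}
(\partial_t-\Delta_\h)J\psi=J(\Id-\q)\nabla_\h\cdot(v\otimes v)+wv+\partial_z\psi-\partial_z\psi|_{z=0}.
\end{equation}
The classical parabolic estimate bounds $\nabla_\h^2g$ by $(\partial_t-\Delta_\h)g$ in $L^p((0,1)\times\T^2)$ whenever $g|_{t=0}=0$ and $1<p<\infty$, see \cite[Chapter IV]{LSU}. So we only have to bound the right-hand side of \eqref{eq:2D} in $L^p$.

The embedding $H^{3/5}\subset L^{10/3}(\T^3)$ and interpolation give $\|v\|_{L^{10/3}}\lesssim\En^{1/2}$. Hence the $L^{5/4}$ norms of the first two terms are $\lesssim\|v\|_{L^{10/3}}\|\nabla v\|_{L^2}\lesssim\En$.

For the last two terms we use the following observation from \cite{A}. Since $\sup_z|u_t|\lesssim\int_0^1(|v_t|+|\nabla v_t|)\,\dd z$,
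\[
\int_0^1\|N_t\|_{L^1_\h L^2_z}\,\dd t
\lesssim\int_0^1\|u_t\|_{L^2_\h L^\infty_z}\|v_t\|_1\,\dd t\lesssim\En .
\]
As $\partial_z\q=0$, the function $\partial_z\psi$ is the space-time convolution of $N$ with $\partial_z\mathcal G$, where $\mathcal G_t$ is the heat kernel of $\T^3$. This kernel is a product of one-dimensional ones, so for $t\le1$
\[
\|\partial_z\mathcal G_t\|_{L^p_\h L^2_z}^p\lesssim\big(t^{-(1-1/p)}\,t^{-3/4}\big)^p=t^{-31/32},
\]
which is integrable. The Cauchy--Schwarz inequality in $z$ and Young's inequality in $(t,x_\h)$ give $\|\partial_z\psi\|_{L^p(0,1;L^p_\h L^\infty_z)}\lesssim\En$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:int}]
We have $\langle b(v,v),v\rangle_{L^2}=0$, and $Q$ is Hilbert--Schmidt on $\Hs^0$. It\^o's formula therefore gives
\[
\|v_t\|_0^2+2\int_0^t\|v_r\|_1^2\,\dd r=\|v\|_0^2+t\|Q\|_{\rm HS}^2+2\int_0^t\langle v_r,Q\,\dd W_r\rangle .
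\]
By localisation and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:energy}
\E\int_0^T\|v_t\|_1^2\,\dd t\lesssim\|v\|_0^2+T,\qquad \E\,\En\lesssim1+\|v\|_0^2 .
\end{equation}
Take $v=0$ and $\mu_T=T^{-1}\int_1^{T+1}\mathrm{Law}(v_t)\,\dd t$ for $T\ge1$. The Markov property, \eqref{eq:smoothing} and \eqref{eq:energy} show that, uniformly in $T$,
\[
\mu_T\big(\|\cdot\|_s>C(R)\big)\lesssim R^{-2}+\P\Big(\sup_{t\le1}\|\Gamma_t\|_s>R\Big).
\]
Since $\Hs^s$ embeds compactly in $\Hs^4$, the family $(\mu_T)_T$ is tight in $\Hs^4$. By the Feller property, any weak limit point $\mu$ as $T\to\infty$ is invariant (Krylov--Bogoliubov). It satisfies $\mu(\Hs^s)=1$ by Proposition \ref{p:wp}, and $\int\|v\|_1^2\,\dd\mu<\infty$ by \eqref{eq:energy}. To conclude, take expectations in Lemma \ref{l:L1}, integrate the initial datum against $\mu$, and use invariance and \eqref{eq:energy}.
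\end{proof}

\section{Exact coupling of the Jacobian process}\label{s:coupling}
This section proves Proposition \ref{p:equiv}.

\subsection{Prescribing the velocity and its gradient at a point}
By \eqref{eq:xA}, the particle and its Jacobian see a velocity $f$ only through the jet
\[
j_\x f=(Uf(\x),\nabla Uf(\x))\in\Jet:=\{(a,B)\in\R^3\times\R^{3\times3}:\operatorname{tr}B=0\}.
\]
Since $s>\frac{11}2$, \eqref{eq:U} and the Sobolev embedding show that the maps
\begin{equation}\label{eq:embed}
U:\Hs^s\to C^3(\T^3)\qquad\text{and}\qquad U:\Hs^{s-2}\to C^1(\T^3)
\end{equation}
are bounded.

\begin{lemma}[A right inverse]\label{l:jet}
There are linear maps $R_\x:\Jet\to\bigcap_\rho\Hs^\rho$ with $j_\x R_\x=\Id$ that depend smoothly on $\x\in\Dom$, as maps into each $\Hs^\rho$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $\x=(x_\h,z)\in\Dom$ and $(a,B)\in\Jet$, define a field $V$, supported in the ball of radius $z(1-z)/2$ about $\x$, by
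\[
V(\x+\eta)=\operatorname{curl}_\eta\Big[\chi\Big(\frac{|\eta|}{z(1-z)}\Big)\Big(\frac a2+\frac{B\eta}3\Big)\times\eta\Big].
\]
If $F$ is divergence free and homogeneous of degree $d$, then $\operatorname{curl}(F\times\eta)=(d+2)F$. So $V(\x+\eta)=a+B\eta$ for small $\eta$. The field $V$ is smooth, divergence free, of mean zero and compactly supported in $\Dom$. Hence its horizontal part $R_\x(a,B)$ lies in every $\Hs^\rho$, and $UR_\x(a,B)=V$. Smoothness in $\x$ is clear from the formula.
\end{proof}

\subsection{Construction of the coupling}
By Proposition \ref{p:wp}, the state at time one of the Jacobian process started at $Z$ is a Borel function $S_Z(\Gamma)$ of the path $\Gamma\in C([0,1];\Hs^s)$, $\Gamma_0=0$. Adding a force $f$ to \eqref{eq:PE} amounts to replacing $\Gamma$ by
\[
\Gamma^f_t=\Gamma_t+\int_0^te^{(t-r)\Delta}f_r\,\dd r .
\]

\begin{lemma}[Exact coupling]\label{l:coupling}
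For all $Z,Z'\in\ZZ^s$ there is a progressively measurable process $f$ such that, almost surely,
\[
\int_0^1\|f_t\|_\alpha^2\,\dd t<\infty\qquad\text{and}\qquad S_{Z'}(\Gamma^f)=S_Z(\Gamma).
\]
\end{lemma}

\begin{proof}
Write $Z=(v,\x,G)$ and $Z'=(v',\x',G')$. Let $v_t$, $u_t$ and $\phi^t$ belong to the solution started at $v$. We argue pathwise on $[0,1]$, and constants may depend on the path. The second velocity will be $v_t+h_t$, with $h_0=v'-v$ and $h_1=0$.

\smallskip
\emph{Step 1: The path of the second particle.}
The manifold $\Dom\times\SL_3(\R)$ is connected. So it contains a smooth deterministic curve $(\y_t,G_t)$ with
\[
(\y_0,G_0)=(\x',G'),\qquad(\dot\y_0,\dot G_0G_0^{-1})=j_{\x'}(v'-v),\qquad
(\y_t,G_t)=(\x,G)\ \text{ for }t\ge\tfrac12 .
\]
Define
\[
\x_t'=\phi^t(\y_t)\in\Dom,\qquad A_t'=\nabla\phi^t(\y_t)G_t\in\SL_3(\R).
\]
This pair starts at $(\x',G')$ and equals $(\x_t,A_t)$ for $t\ge\frac12$. By the chain rule,
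\begin{equation}\label{eq:target}
\dot\x_t'=u_t(\x_t')+a_t,\qquad\dot A_t'=\big(\nabla u_t(\x_t')+B_t\big)A_t',
\end{equation}
where
\[
a_t=\nabla\phi^t(\y_t)\dot\y_t,\qquad
B_t=\big[(\dot\y_t\cdot\nabla)\nabla\phi^t(\y_t)\,G_t+\nabla\phi^t(\y_t)\dot G_t\big](A_t')^{-1}.
\]
Since $\det A_t'=1$ and $\nabla\cdot u_t=0$, equation \eqref{eq:target} forces $\operatorname{tr}B_t=0$. By \eqref{eq:embed} we have $u\in C([0,1];C^3)$, so $\phi$, $\nabla\phi$ and $\nabla^2\phi$ are $C^1$ jointly in time and space. Therefore
\[
m_t=(1-t)^{-1}(a_t,B_t)\in\Jet,\qquad m_1=0,
\]
is an adapted $C^1$ process. It vanishes for $t\ge\frac12$, and $m_0=j_{\x'}(v'-v)$. In view of \eqref{eq:target}, we look for $h_t=(1-t)k_t$ with $j_{\x_t'}k_t=m_t$.

\smallskip
\emph{Step 2: A damped equation for the difference.}
For $\zeta,k\in\Hs^s$ set
\[
c_t(\zeta)=R_{\x_t'}\big(m_t-j_{\x_t'}\zeta\big),\qquad
D_t(k)=b(v_t,k)+b(k,v_t)+(1-t)\,b(k,k).
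\]
The correction $c_t$ ensures that $j_{\x_t'}(\zeta+c_t(\zeta))=m_t$ for every $\zeta$. Consider the equation
\begin{equation}\label{eq:zeta}
\partial_t\zeta_t=\Delta\zeta_t-\|\zeta_t\|_s^4\,\zeta_t-D_t\big(\zeta_t+c_t(\zeta_t)\big),\qquad\zeta_0=v'-v .
\end{equation}
The affine maps $c_t:\Hs^s\to\Hs^s$ are bounded and depend continuously on $t\in[0,1]$. By \eqref{eq:b}, the local theory of Section \ref{s:prelim} applies in $\Hs^s$, and
\[
\|D_t(\zeta+c_t(\zeta))\|_{s-1}\le C(1+\|\zeta\|_s^2).
\]
The energy identity in $\Hs^s$ and Young's inequality give
\[
\frac{\dd}{\dd t}\|\zeta_t\|_s^2+\|\zeta_t\|_{s+1}^2
\le C^2(1+\|\zeta_t\|_s^2)^2-2\|\zeta_t\|_s^6\le C' .
\]
So \eqref{eq:zeta} has an adapted solution on the whole interval, with
\begin{equation}\label{eq:zetareg}
\zeta\in C([0,1];\Hs^s)\cap C^1([0,1];\Hs^{s-2})\cap L^2(0,1;\Hs^{s+1}).
\end{equation}

\emph{Step 3: The force.}
From now on write $c_t=c_t(\zeta_t)$. By \eqref{eq:embed} and \eqref{eq:zetareg}, the map $(t,\y)\mapsto j_\y\zeta_t$ is $C^1$. Since $\x_t'$ and $m_t$ are $C^1$ as well, Lemma \ref{l:jet} shows that $c\in C^1([0,1];\Hs^\rho)$ for every $\rho$. Moreover $c_0=0$, because $m_0=j_{\x'}\zeta_0$. Put
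\[
k_t=\zeta_t+c_t,\qquad h_t=(1-t)k_t,\qquad v_t'=v_t+h_t .
\]
Then $v_0'=v'$, $v_1'=v_1$ and $j_{\x_t'}h_t=(a_t,B_t)$. As $b(v_t',v_t')-b(v_t,v_t)=(1-t)D_t(k_t)$, equation \eqref{eq:zeta} becomes
\[
\partial_th_t=\Delta h_t-b(v_t',v_t')+b(v_t,v_t)+f_t,
\]
where
\[
f_t=-k_t+(1-t)\big(\partial_tc_t-\Delta c_t-\|\zeta_t\|_s^4\,\zeta_t\big).
\]
The process $f$ is adapted and continuous in $\Hs^s$, hence progressively measurable. It lies in $L^2(0,1;\Hs^\alpha)$ by \eqref{eq:zetareg}, because $s+1>\alpha$.

Adding the equation for $h$ to \eqref{eq:mild}, we see that $(v_t')_t$ solves \eqref{eq:mild} with data $(v',\Gamma^f)$. By \eqref{eq:target} and $j_{\x_t'}h_t=(a_t,B_t)$, the pair $(\x_t',A_t')$ solves \eqref{eq:xA} for the velocity $Uv_t'$. Hence
\[
S_{Z'}(\Gamma^f)=(v_1',\x_1',A_1')=(v_1,\x_1,A_1)=S_Z(\Gamma).\qedhere
\]
\end{proof}

\subsection{Change of measure -- Proof of Proposition \ref{p:equiv}}
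We use Girsanov's theorem in the following form \cite[Theorem 10.14]{DPZ}. If $g$ is progressively measurable and $\int_0^1\|g_t\|_0^2\,\dd t$ is bounded by a constant, then $W+\int_0^\cdot g_t\,\dd t$ is a cylindrical Brownian motion on $[0,1]$ under a probability measure equivalent to $\P$.

\begin{proof}[Proof of Proposition \ref{p:equiv}]
Let $f$ be as in Lemma \ref{l:coupling}. Let $f^n$ equal $f$ until $\int_0^t\|f_r\|_\alpha^2\,\dd r$ reaches $n$, and vanish afterwards. By Assumption \ref{ass}, Girsanov's theorem applies to $g=Q^{-1}f^n$. So the laws of $\Gamma^{f^n}$ and $\Gamma$ are equivalent.

Suppose that $P(Z',E)=0$. Then $\P(S_{Z'}(\Gamma^{f^n})\in E)=0$ for all $n$. Almost surely $f^n=f$ for large $n$, so
\[
P(Z,E)=\P(S_Z(\Gamma)\in E)=\P(S_{Z'}(\Gamma^f)\in E)=0 .
\]
Exchanging $Z$ and $Z'$ completes the proof.
\end{proof}

\appendix
\section{A priori estimates -- Proof of Proposition \ref{p:wp}}\label{app}
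Nothing in this appendix is new. The $H^1$ bound is that of Cao and Titi \cite{CT}, reached through $L^4$ as in Li and Titi \cite{LT}. The $H^2$ bound follows \cite{A,LT}. We include the proof because much of the literature assumes other boundary conditions, or that $v$ is even in $z$.

Fix $T$ and $R$ with $\|v\|_1\le R$ and $\sup_{t\le T}\|\Gamma_t\|_s\le R$. Implicit constants may depend on $T$ and $R$, and a quantity is called \emph{controlled} if it is $\lesssim1$. By \eqref{eq:b}, the local theory in $\Hs^4$ applies to $Y_t=v_t-\Gamma_t$. On its maximal interval of existence in $[0,T]$,
\[
\partial_tY-\Delta Y+b(Y,Y)=F:=-b(Y,\Gamma)-b(\Gamma,Y)-b(\Gamma,\Gamma).
\]
Since $U\Gamma$ is controlled in $C^3$, we have $\|F\|_i\lesssim1+\|Y\|_{i+1}$ for $i=0,1$. We use interpolation and Young's inequality freely. The embedding $H^{1/2}(\T^2)\subset L^4(\T^2)$ gives $\|g\|_{L^2_zL^4_\h}\lesssim\|g\|_{1/2}$, and hence
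\begin{equation}\label{eq:aniso}
\|w(f)g\|_0\le\|w(f)\|_{L^\infty_zL^4_\h}\|g\|_{L^2_zL^4_\h}\lesssim\|f\|_{3/2}\|g\|_{1/2}.
\end{equation}

\emph{Step 1: $L^2$.}
Testing with $Y$ gives $\frac{\dd}{\dd t}\|Y\|_0^2+\|Y\|_1^2\lesssim1+\|Y\|_0^2$. So $Y$ is controlled in $L^\infty_tL^2\cap L^2_tH^1$, and therefore in $L^4_tH^{1/2}$. Also $F$ is controlled in $L^2_tL^2$.

\smallskip
\emph{Step 2: $L^4$.}
Put $\Theta=|Y|^2$ and $d=\||Y||\nabla Y|\|_0$, so that $\|\Theta\|_{1/2}^2\lesssim\|\Theta\|_0(\|\Theta\|_0+d)$. Test with $|Y|^2Y$. The transport term vanishes. The pressure term $\q\nabla_\h\cdot(Y\otimes Y)$ does not depend on $z$ and has $L^2$ norm $\lesssim d$. Hence
\begin{align*}
\frac14\frac{\dd}{\dd t}\|\Theta\|_0^2+d^2
&\lesssim d\,\|Y\|_{L^2_zL^4_\h}\|\Theta\|_{L^2_zL^4_\h}+\|F\|_0\|\Theta\|_{L^3}^{3/2}\\
&\lesssim d\,\|Y\|_{1/2}\|\Theta\|_{1/2}+\|F\|_0\|\Theta\|_{1/2}^{3/2}.
\end{align*}
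Absorbing $d$ gives $\frac{\dd}{\dd t}\|\Theta\|_0^2\lesssim(1+\|Y\|_{1/2}^4+\|F\|_0^2)(1+\|\Theta\|_0^2)$. By Gr\"onwall's lemma, $Y$ is controlled in $L^\infty_tL^4$.

\smallskip
\emph{Step 3: The vertical derivative.}
The function $Y_z=\partial_zY$ solves
\[
\partial_tY_z-\Delta Y_z+(UY\cdot\nabla)Y_z+(Y_z\cdot\nabla_\h)Y-(\nabla_\h\cdot Y)Y_z=\partial_zF .
\]
Test with $Y_z$, and integrate by parts to remove the derivatives from $Y$ and $F$. The cubic terms are bounded by a multiple of $\int|Y||Y_z||\nabla Y_z|\lesssim\|Y\|_{L^4}\|Y_z\|_0^{1/4}\|Y_z\|_1^{7/4}$. Thus $\frac{\dd}{\dd t}\|Y_z\|_0^2+\|Y_z\|_1^2\lesssim\|Y_z\|_0^2+\|F\|_0^2$, and $Y_z$ is controlled in $L^4_tH^{1/2}$.

\smallskip
\emph{Step 4: $H^1$.}
By \eqref{eq:aniso}, $\|b(Y,Y)\|_0\lesssim\|Y\|_{L^4}\|Y\|_{7/4}+\|Y_z\|_{1/2}\|Y\|_{3/2}$. Testing with $-\Delta Y$ gives
\[
\frac{\dd}{\dd t}\|Y\|_1^2+\|Y\|_2^2\lesssim(1+\|Y_z\|_{1/2}^4)\|Y\|_1^2+\|F\|_0^2 .
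\]
So $Y$ is controlled in $L^\infty_tH^1\cap L^2_tH^2$, and therefore in $L^4_tH^{3/2}$.

\smallskip
\emph{Step 5: $H^2$.}
We have $\|b(Y,Y)\|_1\lesssim\|Y\|_{3/2}\|Y\|_{5/2}$. To see this, apply the Leibniz rule, use \eqref{eq:aniso} for $w(\nabla_\h Y)\partial_zY$ and $w(Y)\nabla\partial_zY$, and use H\"older's inequality with exponents $3$ and $6$ for the other terms. The energy estimate in $H^2$ then gives
\[
\frac{\dd}{\dd t}\|Y\|_2^2\lesssim(1+\|Y\|_{3/2}^4)(1+\|Y\|_2^2).
\]
So $\|Y_t\|_2^2\lesssim1+\|Y_r\|_2^2$ for $r\le t$. Taking $r=0$, or averaging over $r\in(0,t)$, we obtain
\begin{equation}\label{eq:H2}
\|v_t\|_2^2\lesssim1+\min\{\|v\|_2^2,\,t^{-1}\}.
\end{equation}

\emph{Step 6: Higher norms.}
For $a\ge1$, multiplication is bounded from $H^a\times H^a$ to $H^{a-1/2}$. Hence $\|b(f,f)\|_{\rho-3/2}\lesssim\|f\|_\rho^2$ for $\rho\ge2$. Recall that $\|e^{t\Delta}f\|_{\rho+\theta}\lesssim t^{-\theta/2}\|f\|_\rho$ for $\theta\ge0$, and that
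\[
v_t=e^{(t-t_0)\Delta}(v_{t_0}-\Gamma_{t_0})+\Gamma_t-\int_{t_0}^te^{(t-r)\Delta}b(v_r,v_r)\,\dd r .
\]
Suppose that $v_t$ is bounded in $\Hs^\rho$ for $t\ge t_0$, where $2\le\rho\le s$, and let $\rho'=\min\{\rho+\frac14,s\}$. The integral is then bounded and continuous in $\Hs^{\rho'}$. So $v_t$ is bounded and continuous in $\Hs^{\rho'}$ for $t\ge t_0+\varepsilon$, with a bound that depends only on the previous one and on $\varepsilon$, $T$ and $R$. If $v_{t_0}\in\Hs^{\rho'}$, it is bounded and continuous in $\Hs^{\rho'}$ for all $t\ge t_0$.

We iterate this finitely many times, starting from \eqref{eq:H2}. With $t_0=0$ we get a bound in $\Hs^4$, hence global existence, and we get continuity in $\Hs^s$ on $[0,T]$ if $v\in\Hs^s$. With $t_0>0$ we get continuity in $\Hs^s$ for positive times, and \eqref{eq:smoothing}. \qed

\end{document}
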